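\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{corollary}[teor]{Corollary}
\newtheorem{conjecture}[teor]{Conjecture}
\newtheorem{question}[teor]{Question}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{definition}[teor]{Definition}
\newtheorem{remark}[teor]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\aaa{\mathfrak{a}}
\def\vol{\mathrm{vol}}
\def\esc#1{\left\langle #1\right\rangle}
\newcommand{\dlat}{\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title{Dar's conjecture for convex bodies with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1999 Dar conjectured a strengthening of the Brunn-Minkowski inequality involving the largest volume of the intersection of one convex body with a translate of the other. It is known in the plane and for a few special pairs in higher dimensions. We prove it in every dimension for any two convex bodies invariant under a common finite reflection group without non-zero fixed vectors, or under the isotropy group of a symmetric space of non-compact type, and we determine the equality cases.

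In particular, the conjecture holds for any two unconditional convex bodies and for the unit balls of any two unitarily invariant matrix norms. We also prove it for bodies of revolution with a common axis. The case of arbitrary convex bodies is not settled here.

The proofs compare the given bodies with a random pair of boxes. This comparison also refines Minkowski's first inequality and the Gaussian Brunn-Minkowski inequality for unconditional sets.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We write $\vol$, or $\vol_n$, for the Lebesgue measure in $\R^n$. A \emph{convex body} is a compact convex set with non-empty interior, and $h(K,\cdot)$ is the support function of $K$. For two convex bodies $K,L\subset\R^n$ we put
\[
M(K,L)=\max_{x\in\R^n}\vol\bigl(K\cap(x+L)\bigr).
\]

A set is \emph{unconditional} if, together with each of its points $x$, it contains the box $\prod_i[-|x_i|,|x_i|]$. For a convex body this means invariance under the reflections in the coordinate hyperplanes. We shall work with a wider family of symmetry groups.

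\begin{definition}\label{d:weyl}
A group $H\subset O(n)$ is \emph{of Weyl type} if it is of one of the following two kinds, or the direct product of one group of each kind acting on complementary orthogonal subspaces:
\begin{enumerate}
\item a finite group generated by reflections which fixes no non-zero vector;
\item the group generated by $\exp(\operatorname{ad}\mathfrak k)$ acting on $\mathfrak p$, where $\mathfrak k\oplus\mathfrak p$ is a Cartan decomposition of a real semisimple Lie algebra.
\end{enumerate}
\end{definition}

The first kind includes the symmetry groups of the cube and of the regular simplex, so the invariant bodies need not be centrally symmetric. The second consists of the isotropy groups of the symmetric spaces of non-compact type. Bodies invariant under such a group include the unit balls of unitarily invariant norms on real or complex rectangular matrices, the conjugation invariant bodies of traceless symmetric or Hermitian matrices, and the $\operatorname{Ad}$-invariant bodies in a compact semisimple Lie algebra.

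\smallskip

The Brunn-Minkowski inequality (see \cite{G,Sch}) states that
\begin{equation}\label{e:BM}
\vol(K+L)^{1/n}\geq\vol(K)^{1/n}+\vol(L)^{1/n}.
\end{equation}
Its right-hand side does not reflect how different the shapes of $K$ and $L$ are. Dar proposed the following refinement.

\begin{conjecture}[\cite{Dar}]\label{conj}
For any convex bodies $K,L\subset\R^n$,
\begin{equation}\label{e:Dar}
\vol(K+L)^{1/n}\geq M(K,L)^{1/n}+\left(\frac{\vol(K)\vol(L)}{M(K,L)}\right)^{1/n}.
\end{equation}
\end{conjecture}

The right-hand side of \eqref{e:Dar} decreases as $M(K,L)$ grows to $\min\{\vol(K),\vol(L)\}$, where it equals that of \eqref{e:BM}. Thus \eqref{e:Dar} implies \eqref{e:BM}. It is a much stronger statement. For general bodies, even the inequality obtained by deleting the term $M(K,L)^{1/n}$ is a recent theorem of Milman, Nakamura and Tsuji \cite{MNT}. Moreover, \eqref{e:Dar} for centrally symmetric bodies would imply the (B)-inequality for uniform measures, see Remark \ref{r:B}.

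The conjecture was studied by Campi, Gardner and Gronchi \cite{CGG}, and its planar case was solved by Xi and Leng \cite{XL}. The main known cases are the following.

\begin{theorem}[\cite{Dar,XL}]\label{t:known}
Inequality \eqref{e:Dar} holds if $n=2$. In any dimension, it holds if $K$ and $L$ are ellipsoids, if $K$ is a simplex and $L=-K$, and if $K$ is unconditional and $L$ is the image of $K$ under a diagonal linear map.
\end{theorem}

In each of the higher-dimensional cases of Theorem \ref{t:known}, one body is an affine image of the other. Much more is known about the log-Brunn-Minkowski inequality, which is closely related to \eqref{e:Dar} in the plane \cite{XL}. It was proved for unconditional bodies in \cite{Sa} and under reflection symmetries in \cite{BK}, and proofs for symmetric and for centered bodies have recently been announced in \cite{OA,LSX}. We know of no way to deduce \eqref{e:Dar} from it, and we do not use it. To our knowledge, the following question has remained open for every $n\geq3$.

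\begin{question}
Does \eqref{e:Dar} hold for two arbitrary unconditional convex bodies?
\end{question}

Our first main result answers it affirmatively, for all the symmetry groups introduced above.

\begin{teor}\label{t:main}
Let $K,L\subset\R^n$ be convex bodies invariant under the same group $H$ of Weyl type. Then \eqref{e:Dar} holds.

Equality holds if and only if there are an orthogonal decomposition $\R^n=F_1\oplus F_2$ into $H$-invariant subspaces (one of which may be $\{0\}$), convex bodies $K_j\subset F_j$ and a number $\Lambda\geq1$ such that
\begin{equation}\label{e:eq}
K=K_1+K_2,\qquad L=\Lambda K_1+\Lambda^{-1}K_2.
\end{equation}
\end{teor}

In Theorem \ref{t:main} the symmetry fixes the relative position of the bodies. In the next result a suitable translation has to be found. Given a convex body $Q\subset\R^{n-1}$ containing the origin, we call a convex body $K\subset\R\times\R^{n-1}$ a \emph{$Q$-body} if each non-empty section $\{y:(s,y)\in K\}$ is a dilate $\rho_K(s)Q$, with $\rho_K(s)\geq0$. When $Q$ is a ball, these are the bodies of revolution about the first axis.

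\begin{teor}\label{t:axis}
Inequality \eqref{e:Dar} holds for any two $Q$-bodies with the same $Q$.
\end{teor}

Both inequalities follow from a comparison with boxes, which is valid for all dilates at once.

\begin{teor}\label{t:boxes}
Let $K,L$ be as in Theorem \ref{t:main} or Theorem \ref{t:axis}. There are random boxes $P=\prod_{i=1}^n[0,a_i]$ and $R=\prod_{i=1}^n[0,b_i]$, with $\vol(P)=\vol(K)$ and $\vol(R)=\vol(L)$ almost surely, such that for every $t>0$
\begin{equation}\label{e:boxes}
\vol(K+tL)\geq\E\,\vol(P+tR),\qquad M(K,tL)\geq\E\,\vol(P\cap tR).
\end{equation}
\end{teor}

We stress that Conjecture \ref{conj} for arbitrary convex bodies is not proved in this paper.

Our argument resembles the method by which Ritor\'e and Yepes Nicol\'as \cite[Section~3]{RY} transfer Brunn-Minkowski inequalities from the factors to a product. They cut the sets along one factor, match the sections by a one-dimensional argument, and observe that the procedure can be iterated inside a family of sets that is stable under it. We match sections for two operations simultaneously: the sum $x+y$, which detects $K+L$, and the coordinatewise minimum $x\wedge y$, which detects $K\cap L$. The role of their weakly unconditional sets is played by sets which are closed downwards for a lattice order. Their use of a maximal section has an analogue in the proof of Theorem \ref{t:axis}, where it provides the translation.

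Several ingredients are borrowed. We match sections by mass, as in Henstock and Macbeath \cite{HM}, and the iterated matching is Knothe's map \cite{Kn}. Monotone matchings have been combined with $x\wedge y$ in connection with the four functions theorem \cite{AD}, see \cite{GRST}. Restricting to a chamber of a reflection group is a device from \cite{BaFr,BK}.

Section \ref{s:background} contains the lattice properties of Weyl chambers and two one-dimensional lemmas. In Section \ref{s:product} we prove the comparison with boxes for Borel subsets of a weighted cone. Theorems \ref{t:main}, \ref{t:axis} and \ref{t:boxes} are proved in Section \ref{s:Rn}, and further consequences are collected in Section \ref{s:applications}.

\section{Background material and auxiliary results}\label{s:background}

\subsection{The operation: chambers as lattices}

We recall the structure of a group $H$ of Weyl type. There are a subspace $\aaa\subset\R^n$ of dimension $r$, a reduced root system $\Phi$ spanning $\aaa$ (not necessarily crystallographic) with reflection group $W$, and $W$-invariant integers $m_\alpha\geq0$, $\alpha\in\Phi$, with the three properties below. Here $\alpha_1,\dots,\alpha_r$ are simple roots, $\Phi^+$ is the set of positive roots, and
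\[
\Omega=\{x\in\aaa:\esc{x,\alpha_i}>0,\ i=1,\dots,r\},\qquad
w(x)=\prod_{\alpha\in\Phi^+}\esc{\alpha,x}^{m_\alpha}.
\]
\begin{itemize}
\item[(P1)] Every $H$-orbit meets $\aaa$, and each element of $W$ is the restriction of an element of $H$.
\item[(P2)] We have $n=r+\sum_{\alpha\in\Phi^+}m_\alpha$, and there is $c>0$ such that $\vol(S)=c\int_{S\cap\Omega}w\,\dlat x$ for every $H$-invariant Borel set $S$.
\item[(P3)] If $\aaa=E_1\oplus E_2$ is an orthogonal decomposition with $\Phi\subset E_1\cup E_2$, then there is an orthogonal decomposition $\R^n=F_1\oplus F_2$ with $E_j\subset F_j$ and $H=H_1\times H_2$, where $H_j\subset O(F_j)$.
\end{itemize}
For a finite reflection group, $\aaa=\R^n$ and $m_\alpha=0$; see \cite[Chapters~1 and~2]{Hu}. For an isotropy group, $\aaa$ is a maximal abelian subspace of $\mathfrak p$, $\Phi$ consists of the indivisible restricted roots, and $m_\alpha$ is the sum of the multiplicities of $\alpha$ and $2\alpha$. In that case (P2) is the formula for integration in polar coordinates on $\mathfrak p$, and (P3) comes from the decomposition into irreducible factors; see \cite{He1} and \cite[Chapter~I, \S5]{He2}. The three properties pass to products.

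We also use the following facts from \cite[Chapter~1]{Hu}. The simple roots form a basis of $\aaa$, and $\esc{\alpha_i,\alpha_j}\leq0$ for $i\neq j$. Positive roots are non-negative combinations of simple roots. The reflection $s_k$ in $\alpha_k^\perp$ permutes $\Phi^+\setminus\{\alpha_k\}$, and the $s_k$ generate $W$.

We identify $\aaa$ with $\R^r$ by writing $x=\sum_i x_i\alpha_i$. The relation $z\leq x$ and the minimum $x\wedge y$ are understood coordinatewise. Part (ii) of the next lemma is classical.

\begin{lema}\label{l:chamber}
Let $x,y\in\Omega$.
\begin{itemize}
\item[(i)] $x\wedge y\in\Omega$.
\item[(ii)] If $K_0\subset\aaa$ is a $W$-invariant compact convex set, $x\in K_0$, $z\in\Omega$ and $z\leq x$, then $z\in K_0$.
\item[(iii)] $w(x\wedge y)\geq\prod_{\alpha\in\Phi^+}\min\{\esc{\alpha,x},\esc{\alpha,y}\}^{m_\alpha}$.
\end{itemize}
\end{lema}

\begin{proof}
(i) Let $z=x\wedge y$, fix $i$, and suppose that $z_i=x_i$. Then $x-z$ is a non-negative combination of the $\alpha_j$ with $j\neq i$, so $\esc{z,\alpha_i}\geq\esc{x,\alpha_i}>0$. The case $z_i=y_i$ is the same.

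(ii) Given $u\in\aaa$, let $v$ maximize $\esc{z,v}$ on the orbit $Wu$. Then $\esc{v,\alpha_k}\geq0$ for all $k$, since otherwise $s_kv$ would give a larger value. Hence
\[
\esc{z,u}\leq\esc{z,v}\leq\esc{x,v}\leq h(K_0,v)=h(K_0,u).
\]
As $u$ is arbitrary, $z\in K_0$.

(iii) Let $z=x\wedge y$ and $I=\{k:y_k>x_k\}$. There are $c_k\geq0$ with
\[
y-z=\sum_{k\in I}c_k\alpha_k,\qquad x-z=\sum_{k\notin I}c_k\alpha_k.
\]
Let $\Phi_I^+$ be the set of positive roots in the span of $\{\alpha_k:k\in I\}$, and let $\Psi=\Phi^+\setminus\Phi^+_I$. For $\alpha\in\Phi_I^+$ we have $\esc{\alpha,x-z}\leq0$, that is, $\esc{\alpha,z}\geq\esc{\alpha,x}$. So it suffices to prove that
\begin{equation}\label{e:Psi}
\prod_{\alpha\in\Psi}\esc{\alpha,z}^{m_\alpha}\geq\prod_{\alpha\in\Psi}\esc{\alpha,y}^{m_\alpha}.
\end{equation}
From $\log s\leq s-1$ we get
\[
\sum_{\alpha\in\Psi}m_\alpha\log\frac{\esc{\alpha,y}}{\esc{\alpha,z}}
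\leq\sum_{k\in I}c_k\sum_{\alpha\in\Psi}m_\alpha\frac{\esc{\alpha,\alpha_k}}{\esc{\alpha,z}}.
\]
For $k\in I$, the reflection $s_k$ permutes $\Psi$, preserves $m_\alpha$ and changes the sign of $\esc{\alpha,\alpha_k}$. Therefore the inner sum equals
\[
\frac12\sum_{\alpha\in\Psi}m_\alpha\esc{\alpha,\alpha_k}\left(\frac1{\esc{\alpha,z}}-\frac1{\esc{s_k\alpha,z}}\right)
=-\sum_{\alpha\in\Psi}\frac{m_\alpha\esc{\alpha,\alpha_k}^2\esc{\alpha_k,z}}{|\alpha_k|^2\esc{\alpha,z}\esc{s_k\alpha,z}}.
\]
This is non-positive because $z\in\Omega$, and \eqref{e:Psi} follows.
\end{proof}

\subsection{The measure: matching by mass}

The next lemma is the usual tool in the proof of the one-dimensional Pr\'ekopa-Leindler inequality (cf.~\cite{HM} and \cite[Section~4]{G}).

\begin{lema}\label{l:quantile}
\begin{itemize}
\item[(i)] Let $f:\R\to[0,\infty)$ be a bounded Borel function with bounded support and $F=\int f>0$. For $p\in(0,1)$, let $x(p)$ be the least number with $\int_{-\infty}^{x(p)}f=pF$. Then $x$ is increasing and, for almost every $p$, we have $f(x(p))>0$ and $x'(p)=F/f(x(p))$.
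\item[(ii)] If $z:(0,1)\to\R$ is increasing and $\phi\geq0$ is Borel, then
\[
\int_\R\phi\,\dlat s\geq\int_0^1\phi(z(p))\,z'(p)\,\dlat p.
\]
\end{itemize}
\end{lema}

\begin{proof}
The map $x$ sends Lebesgue measure to the measure with density $f/F$. So for almost every $p$ the primitive of $f$ has derivative $f(x(p))>0$ at $x(p)$, and (i) follows from the chain rule. For (ii), the integral of $z'$ over the preimage of an interval is at most the length of that interval. Hence the image of $z'\,\dlat p$ under $z$ is dominated by Lebesgue measure.
\end{proof}

We call $x$ the \emph{quantile function} of $f$. The last lemma of this section explains why a comparison with boxes gives \eqref{e:Dar}.

\begin{lema}\label{l:jensen}
Let $a_1,\dots,a_n,b_1,\dots,b_n$ be positive random variables such that $\prod_ia_ib_i=V$ almost surely, for a constant $V$. Let $S$ and $M$ be real numbers with
\[
S\geq\E\prod_i(a_i+b_i),\qquad \E\prod_i\min\{a_i,b_i\}\leq M\leq\sqrt V.
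\]
Then $S^{1/n}\geq M^{1/n}+(V/M)^{1/n}$.

If equality holds, then $S=\E\prod_i(a_i+b_i)$, and there is a constant $\Lambda\geq1$ such that $b_i/a_i\in\{\Lambda,\Lambda^{-1}\}$ almost surely for every $i$.
\end{lema}

\begin{proof}
Define the random variable $\xi\geq0$ and the number $\xi_0\geq0$ by
\[
\prod_i\min\{a_i,b_i\}=\sqrt V e^{-n\xi},\qquad M=\sqrt Ve^{-n\xi_0}.
\]
Then $\prod_i\max\{a_i,b_i\}=\sqrt Ve^{n\xi}$. Since $a_i+b_i=\min\{a_i,b_i\}+\max\{a_i,b_i\}$, the superadditivity of the geometric mean gives
\begin{equation}\label{e:gm}
\prod_i(a_i+b_i)\geq\sqrt V\,(2\cosh\xi)^n,
\end{equation}
with equality only if $\max\{a_i,b_i\}/\min\{a_i,b_i\}=e^{2\xi}$ for all $i$. In particular $\xi$ is integrable. Jensen's inequality gives $e^{-n\xi_0}\geq\E e^{-n\xi}\geq e^{-n\E\xi}$, so $\E\xi\geq\xi_0$. The function $\cosh^n$ is strictly convex and increasing on $[0,\infty)$, whence
\[
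S\geq\sqrt V\,\E(2\cosh\xi)^n\geq\sqrt V\,(2\cosh\E\xi)^n\geq\sqrt V\,(2\cosh\xi_0)^n.
\]
The last expression is $\bigl(M^{1/n}+(V/M)^{1/n}\bigr)^n$. If equality holds, then $\xi$ is almost surely constant and \eqref{e:gm} is almost surely an equality. We take $\Lambda=e^{2\xi}$.
\end{proof}

\section{Brunn-Minkowski inequalities in ordered product spaces}\label{s:product}

In this section $\Omega\subset\R^r$ is any non-empty open convex cone closed under $\wedge$. We fix $n\geq r$ and linear forms $q_{r+1},\dots,q_n$ which are positive on $\Omega$, and we assume that $w=q_{r+1}\cdots q_n$ satisfies
\begin{equation}\label{e:weight}
w(x\wedge y)\geq\prod_{j=r+1}^n\min\{q_j(x),q_j(y)\}\qquad\text{for all }x,y\in\Omega.
\end{equation}
We let $\dlat\mu=\chi_{_\Omega}w\,\dlat x$ and $A\wedge B=\{x\wedge y:x\in A,\,y\in B\}$. By Lemma \ref{l:chamber} and (P2), the chamber of a group of Weyl type is an example: each form $\esc{\alpha,\cdot}$ is listed $m_\alpha$ times. No convexity is required in the following result.

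\begin{teor}\label{t:product}
Let $A,B\subset\Omega$ be bounded Borel sets of positive measure. There are Borel functions $a_1,\dots,a_n,b_1,\dots,b_n$ on $(0,1)^r$, positive almost everywhere, such that
\begin{equation}\label{e:prod}
\prod_{i=1}^na_i=\mu(A),\qquad\prod_{i=1}^nb_i=\mu(B)\qquad\text{almost everywhere,}
\end{equation}
and, for all $t>0$ and all Borel sets $C\supset A+tB$ and $D\supset A\wedge tB$,
\begin{equation}\label{e:two}
\mu(C)\geq\int_{(0,1)^r}\prod_{i=1}^n(a_i+tb_i)\,\dlat p,\qquad
\mu(D)\geq\int_{(0,1)^r}\prod_{i=1}^n\min\{a_i,tb_i\}\,\dlat p.
\end{equation}
\end{teor}

\begin{proof}
We write $x_{\leq i}=(x_1,\dots,x_i)$, and similarly $x_{<i}$. The measures of the successive sections of $A$ are
\[
f_i(s_1,\dots,s_i)=\int_{\R^{r-i}}(\chi_{_A}w)(s)\,\dlat s_{i+1}\cdots\dlat s_r,\qquad 0\leq i\leq r.
\]
Thus $f_0=\mu(A)$, $f_r=\chi_{_A}w$, and $f_{i-1}$ is the integral of $f_i$ in its last variable.

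We define functions $x_i=x_i(p_1,\dots,p_i)$ recursively. Suppose that $x_{<i}$ is a Borel function of $p_{<i}$ and that $f_{i-1}(x_{<i})>0$ almost everywhere. At each $p_{<i}$ where this holds, let $p_i\mapsto x_i$ be the quantile function of $f_i(x_{<i},\cdot)$; elsewhere put $x_i=0$. The function $x_i$ is Borel, because on the former set $x_i\leq s$ if and only if $\int_{-\infty}^sf_i(x_{<i},\cdot)\geq p_if_{i-1}(x_{<i})$. By Lemma \ref{l:quantile}(i), almost everywhere we have $f_i(x_{\leq i})>0$ and
\[
\frac{\partial x_i}{\partial p_i}=a_i,\qquad\text{where}\quad a_i=\frac{f_{i-1}(x_{<i})}{f_i(x_{\leq i})}.
\]
After $r$ steps we obtain a map $x$ with $x(p)\in A$ for almost every $p$. For $j>r$ we put $a_j=q_j(x)$. The product $a_1\cdots a_r$ telescopes to $\mu(A)/w(x)$, which gives the first identity in \eqref{e:prod}. The same construction for $B$ gives a map $y$ and functions $b_1,\dots,b_n$.

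Fix $t>0$ and consider the two choices
\[
z=x+ty,\quad c_i=a_i+tb_i\qquad\text{and}\qquad z=x\wedge ty,\quad c_i=\min\{a_i,tb_i\}.
\]
In both, $z_i$ depends only on $p_{\leq i}$, it is increasing in $p_i$, and $\partial z_i/\partial p_i\geq c_i$ almost everywhere for $i\leq r$. This is clear for the first choice. For the second, take a point at which $x_i$, $y_i$ and $z_i$ are differentiable in $p_i$. One of the non-negative functions $x_i-z_i$ and $ty_i-z_i$ vanishes at that point, and hence so does its derivative.

Let $\phi\geq0$ be a Borel function on $\R^r$, and let $\phi_i$ be its integral in the last $r-i$ variables. For almost every $p_{<i}$, Lemma \ref{l:quantile}(ii) gives
\[
\phi_{i-1}(z_{<i})=\int_\R\phi_i(z_{<i},s)\,\dlat s\geq\int_0^1\phi_i(z_{\leq i})\,c_i\,\dlat p_i.
\]
Applying this for $i=1,\dots,r$ in turn, we find that
\begin{equation}\label{e:subst}
\int_{\R^r}\phi\,\dlat s\geq\int_{(0,1)^r}\phi(z)\,c_1\cdots c_r\,\dlat p.
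\end{equation}
For the first choice we take $\phi=\chi_{_{C\cap\Omega}}w$. Then $\phi(z)=w(x+ty)=\prod_{j>r}(a_j+tb_j)$ almost everywhere. For the second we take $\phi=\chi_{_{D\cap\Omega}}w$. Then $\phi(z)=w(x\wedge ty)\geq\prod_{j>r}\min\{a_j,tb_j\}$ almost everywhere, by \eqref{e:weight}. Thus \eqref{e:subst} gives both inequalities in \eqref{e:two}.
\end{proof}

Together with Lemma \ref{l:jensen}, this yields a version of \eqref{e:Dar} for Borel sets.

\begin{corollary}\label{c:lattice}
Let $A,B\subset\Omega$ be bounded Borel sets of positive measure, and let $C\supset A+B$ and $D\supset A\wedge B$ be Borel sets with $\mu(D)^2\leq\mu(A)\mu(B)$. Then
\[
\mu(C)^{1/n}\geq\mu(D)^{1/n}+\left(\frac{\mu(A)\mu(B)}{\mu(D)}\right)^{1/n}.
\]
\end{corollary}

\section{Dar's inequality in $\R^n$}\label{s:Rn}

We begin with the comparison with boxes.

\begin{proof}[Proof of Theorem \ref{t:boxes}]
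Suppose first that $K$ and $L$ are invariant under a group $H$ of Weyl type. Their centroids are fixed by $H$, so the origin is an interior point of both. By (P1), $K_0=K\cap\aaa$ and $L_0=L\cap\aaa$ are $W$-invariant convex bodies in $\aaa$. Taking interiors relative to $\aaa$, let
\begin{equation}\label{e:AB}
A=\Omega\cap\operatorname{int}K_0,\qquad B=\Omega\cap\operatorname{int}L_0.
\end{equation}
By (P2), $\vol(K)=c\mu(A)$ and $\vol(L)=c\mu(B)$. Clearly $A+tB\subset(K+tL)\cap\Omega$. By Lemma \ref{l:chamber}(i) and (ii), $A\wedge tB\subset K\cap tL\cap\Omega$. The sets $K+tL$ and $K\cap tL$ are $H$-invariant, so their volumes are also given by (P2), and $M(K,tL)\geq\vol(K\cap tL)$. Hence \eqref{e:boxes} follows from Theorem \ref{t:product}, after multiplying $a_1$ and $b_1$ by $c$.

Suppose now that $K$ and $L$ are $Q$-bodies, and let $\kappa=\vol_{n-1}(Q)$. The functions $\rho_K$ and $\rho_L$ are concave and continuous on compact intervals, and positive in their interiors. Let $x$ and $y$ be the quantile functions of $\rho_K^{n-1}$ and $\rho_L^{n-1}$. They extend continuously to $[0,1]$ and are of class $C^1$ on $(0,1)$. On the probability space $(0,1)$ we put
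\[
a_1=\kappa x',\quad a_2=\dots=a_n=\rho_K(x),\qquad b_1=\kappa y',\quad b_2=\dots=b_n=\rho_L(y).
\]
By Lemma \ref{l:quantile}(i), $\prod_ia_i=\vol(K)$ and $\prod_ib_i=\vol(L)$. The section of $K+tL$ at height $x(p)+ty(p)$ contains $\bigl(\rho_K(x(p))+t\rho_L(y(p))\bigr)Q$. So Fubini's theorem and Lemma \ref{l:quantile}(ii) give the first inequality in \eqref{e:boxes}.

For the second one, let $p_0\in[0,1]$ be a maximum point of
\[
\rho(p)=\min\{\rho_K(x(p)),\,t\rho_L(y(p))\},
\]
and let $z(p)=\int_{p_0}^p\min\{x',ty'\}$. The number $x(p_0)+z(p)$ lies between $x(p_0)$ and $x(p)$. By concavity and the choice of $p_0$,
\[
\rho_K\bigl(x(p_0)+z(p)\bigr)\geq\min\{\rho_K(x(p_0)),\rho_K(x(p))\}\geq\rho(p).
\]
Likewise $ty(p_0)+z(p)$ lies between $ty(p_0)$ and $ty(p)$, so the section of $tL$ at that height contains $\rho(p)Q$. Therefore both $K-x(p_0)e_1$ and $tL-ty(p_0)e_1$ contain $\{z(p)\}\times\rho(p)Q$ for every $p$. By Lemma \ref{l:quantile}(ii),
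\[
M(K,tL)\geq\kappa\int_0^1\rho^{n-1}z'\,\dlat p=\int_0^1\prod_{i=1}^n\min\{a_i,tb_i\}\,\dlat p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:axis} and of the inequality in Theorem \ref{t:main}]
Take $t=1$ in Theorem \ref{t:boxes}, and apply Lemma \ref{l:jensen} with $V=\vol(K)\vol(L)$, $S=\vol(K+L)$ and $M=M(K,L)$. The hypothesis $M\leq\sqrt V$ holds because $M(K,L)\leq\min\{\vol(K),\vol(L)\}$.
\end{proof}

\begin{proof}[Proof of the equality case in Theorem \ref{t:main}]
Assume \eqref{e:eq} and let $D=K_1+\Lambda^{-1}K_2$. Then $K\cap L=D$, and each set $K\cap(x+L)$ lies in a translate of $D$, so $M(K,L)=\vol(D)$. Moreover $K+L=(1+\Lambda)D$ and $\vol(K)\vol(L)=\Lambda^n\vol(D)^2$. Hence \eqref{e:Dar} is an equality.

Conversely, assume that equality holds in \eqref{e:Dar}. We use the notation of the proof of Theorem \ref{t:product} for the open convex sets \eqref{e:AB}.

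\smallskip

\emph{Step 1: the ratios $b_i/a_i$, $i\leq r$, are constant.} The function $f_i$ is positive on the projection of $A$ onto the first $i$ coordinates. It is also continuous there, by dominated convergence, since the boundary of a non-empty section of $A$ is a null set. For the same reason, the primitive of $f_i$ in its last variable is jointly continuous. It follows recursively that $x$ is a continuous bijection from $(0,1)^r$ onto $A$, that the $a_i$ are continuous, and that $\partial x_i/\partial p_i=a_i$ everywhere. The same holds for $y$ and the $b_i$. By Lemma \ref{l:jensen} and the connectedness of the cube, each $b_i/a_i$ equals a constant $\lambda_i\in\{\Lambda,\Lambda^{-1}\}$.

\smallskip

\emph{Step 2: $y$ is a linear function of $x$.} Let $\beta_i$ be the orthogonal projection of $\alpha_i$ onto $\{\alpha_{i+1},\dots,\alpha_r\}^\perp$. The $\beta_i$ form an orthogonal basis of $\aaa$. If $z=\sum_i\tilde z_i\beta_i$, then $\tilde z_i-z_i$ is a linear function of $z_{<i}$. We claim that the infimum of $\tilde z_i$ on each non-empty set $\{z\in A:z_{<i}=\zeta\}$ is zero.

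Take $z$ in this set and let $z^*=\sum_{j<i}\tilde z_j\beta_j$. The vector $v=z-z^*$ is a combination of $\alpha_i,\dots,\alpha_r$, and $\esc{v,\alpha_j}=\esc{z,\alpha_j}>0$ for $j\geq i$. Write $v=v^+-v^-$ according to the signs of its coordinates. Then
\[
0\leq\esc{v,v^-}=\esc{v^+,v^-}-|v^-|^2\leq-|v^-|^2,
\]
so $v\geq0$. In particular $\tilde z_i=v_i\geq0$. Furthermore, $\esc{z^*,\alpha_j}\geq\esc{z,\alpha_j}>0$ for $j<i$, and $\esc{z^*,\alpha_j}=0$ for $j\geq i$. So the points $z^*+sv$, $0<s\leq1$, lie in $\Omega$ and below $z$. They belong to $A$, by Lemma \ref{l:chamber}(ii) applied to a dilate $\sigma K_0$ containing $z$, with $\sigma<1$. Letting $s\to0$ proves the claim.

Consequently $\tilde x_i\to0$ as $p_i\to0$, and the same is true of $\tilde y_i$. The derivatives of these functions in $p_i$ are $a_i$ and $\lambda_ia_i$, so $\tilde y_i=\lambda_i\tilde x_i$. Thus $y=Tx$ and $B=TA$, where $T$ is the symmetric positive definite map given by $T\beta_i=\lambda_i\beta_i$.

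\smallskip

\emph{Step 3: $T$ commutes with $W$.} Both $A$ and $B$ generate the cone $\Omega$, so $T\Omega=\Omega$. Being symmetric, $T$ also maps the dual cone onto itself, and hence it permutes the rays through $\alpha_1,\dots,\alpha_r$. So the simple roots are eigenvectors of a power of $T$. As $T$ is positive definite, they are eigenvectors of $T$. It follows that $T$ commutes with $W$, that $L_0=TK_0$, and that $\Phi\subset E_1\cup E_2$, where $E_1=\ker(T-\Lambda I)$ and $E_2$ is its orthogonal complement in $\aaa$. If $\Lambda=1$, then $L=K$ by (P1) and we are done. From now on $\Lambda>1$.

\smallskip

\emph{Step 4: the bodies split.} The map $x$ sends $a_1\cdots a_r\,\dlat p$ to Lebesgue measure on $A$. By the equality statement in Lemma \ref{l:jensen},
\[
\mu\bigl((K+L)\cap\aaa\bigr)=\int_{(0,1)^r}w(x+Tx)\prod_{i=1}^r(1+\lambda_i)a_i\,\dlat p=\mu\bigl((I+T)A\bigr).
\]
Hence the $W$-invariant convex bodies $(I+T)K_0\subset K_0+TK_0\subset(K+L)\cap\aaa$ coincide. Writing $h=h(K_0,\cdot)$, we get $h(u)+h(Tu)=h(u+Tu)$ for all $u\in\aaa$.

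Fix $u_1\in E_1$ and $u_2\in E_2$, and consider the convex function $g(s)=h(u_1+su_2)$. For $u=u_1+su_2$, the last identity reads
\[
g(s)+\Lambda g(\Lambda^{-2}s)=(1+\Lambda)\,g(\Lambda^{-1}s).
\]
So $g$ is affine on $[\Lambda^{-2}s,s]$ for every $s>0$, and therefore on $[0,\infty)$. Its value at $0$ is $h(u_1)$ and its slope is $\lim_{s\to\infty}g(s)/s=h(u_2)$. Thus $h(u_1+u_2)=h(u_1)+h(u_2)$, which means that $K_0$ is the sum of its projections $N_1$ and $N_2$ onto $E_1$ and $E_2$.

Finally, (P1) and (P3) give $K=HK_0=K_1+K_2$ with $K_j=H_jN_j\subset F_j$, and $L=H(TK_0)=\Lambda K_1+\Lambda^{-1}K_2$. The $K_j$ are convex bodies in $F_j$, being projections of $K$.
\end{proof}

\section{Other applications}\label{s:applications}

Since Theorem \ref{t:boxes} holds for all $t$ with the same boxes, it also has an isoperimetric consequence. Let
\[
\mathrm W_1(K;L)=\frac1n\lim_{t\to0^+}\frac{\vol(K+tL)-\vol(K)}{t}.
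\]

\begin{teor}\label{t:isop}
Let $K,L$ be as in Theorem \ref{t:main} or Theorem \ref{t:axis}. Then
\begin{equation}\label{e:isop}
n\mathrm W_1(K;L)\geq\vol(K)\int_0^\infty\log\frac{\vol(L)}{M(tK,L)}\,\dlat t.
\end{equation}
\end{teor}

\begin{proof}
Let $\lambda_i=b_i/a_i$. The first inequality in \eqref{e:boxes} gives $\vol(K+tL)\geq\vol(K)\bigl(1+t\,\E\sum_i\lambda_i\bigr)$, so $n\mathrm W_1(K;L)\geq\vol(K)\,\E\sum_i\lambda_i$. The second one gives
\[
M(tK,L)=t^nM(K,t^{-1}L)\geq\vol(L)\,\E\prod_i\min\{t/\lambda_i,1\}.
\]
By Jensen's inequality,
\[
\log\frac{\vol(L)}{M(tK,L)}\leq\E\sum_i\max\{\log(\lambda_i/t),0\}.
\]
We integrate in $t$ and use $\int_0^\lambda\log(\lambda/t)\,\dlat t=\lambda$.
\end{proof}

If we replace $M(tK,L)$ in \eqref{e:isop} by its upper bound $\min\{t^n\vol(K),\vol(L)\}$, we obtain Minkowski's first inequality. Unlike the latter, \eqref{e:isop} is an equality for every pair of coordinate boxes.

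\begin{remark}
It was observed by Segal \cite{Se} that \eqref{e:Dar} yields a stability estimate for \eqref{e:BM} with a constant of order $n^{-2}$. Indeed, let $K,L$ be as in Theorem \ref{t:isop}, both of volume one, and let $\delta=\min_x\vol\bigl(K\triangle(x+L)\bigr)=2-2M(K,L)$. Then \eqref{e:Dar} gives
\[
\vol\left(\frac{K+L}2\right)^{1/n}\geq\cosh\left(\frac{\log M(K,L)}n\right)\geq1+\frac{\delta^2}{8n^2}.
\]
For even $n$, the pairs \eqref{e:eq} with $\dim F_1=\dim F_2$ and $\Lambda\to1$ show that the constant cannot be improved.
\end{remark}

Next we consider measures other than the volume. Livshyts, Marsiglietti, Nayar and Zvavitch \cite{LMNZ} proved the Brunn-Minkowski inequality for unconditional sets and the product measures below, which include the standard Gaussian measure. Their result was extended to weakly unconditional sets in \cite{RY}. For unconditional sets, its midpoint case admits the following refinement.

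\begin{corollary}\label{c:gauss}
Let $\nu$ be a product measure on $\R^n$ whose factors have even densities $\phi_i:\R\to(0,\infty)$, non-increasing on $[0,\infty)$. Let $A,B\subset\R^n$ be compact unconditional sets of positive measure. Then
\[
2\,\nu\left(\frac{A+B}2\right)^{1/n}\geq\nu(A\cap B)^{1/n}+\left(\frac{\nu(A)\nu(B)}{\nu(A\cap B)}\right)^{1/n}.
\]
\end{corollary}

\begin{proof}
We use Corollary \ref{c:lattice} with $\Omega=(0,\infty)^n$ and $w=1$. Let $G_i(s)=\int_0^s\phi_i$ and $G(x)=(G_1(x_1),\dots,G_n(x_n))$. For a compact unconditional set $S$, the set $S'=G(S\cap\Omega)$ is Borel and $\vol(S')=2^{-n}\nu(S)$.

The $G_i$ are increasing, so $G(x)\wedge G(y)=G(x\wedge y)$ and $A'\wedge B'\subset(A\cap B)'$. They are also continuous and concave. So, for $x,y\in\Omega$, we have $\frac12(G(x)+G(y))=G(z)$ for some $z\in\Omega$ with $z\leq\frac12(x+y)$. Since $S=\frac12(A+B)$ is unconditional, this gives $A'+B'\subset2S'$. Now apply Corollary \ref{c:lattice} to $A'$ and $B'$, with $C=2S'$ and $D=(A\cap B)'$.
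\end{proof}

We close with an indication of what the remaining cases of Conjecture \ref{conj} involve.

\begin{remark}\label{r:B}
Let $A,B$ be origin-symmetric convex bodies and $\lambda>1$, and put $K=A\cap\lambda B$ and $L=\lambda A\cap B$. Then $K\cap L=A\cap B$ and $K+L\subset(1+\lambda)(A\cap B)$. By symmetry and \eqref{e:BM}, $M(K,L)=\vol(K\cap L)$. So \eqref{e:Dar} for this pair implies
\[
\vol(A\cap\lambda B)\,\vol(A\cap\lambda^{-1}B)\leq\vol(A\cap B)^2.
\]
This is the (B)-inequality \cite{CFM} for the uniform measure on $A$, a proof of which in full generality was announced only recently \cite{OA}. Any proof of \eqref{e:Dar} for all origin-symmetric bodies would therefore give another one. Our argument does not reach that case, because it needs an order for which both bodies are closed downwards.
\end{remark}

\end{document}
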